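\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\K{\mathbb K}
\def\eps{\varepsilon}
\newcommand{\fqq}{\mathbb F_{q^2}}

\title{Weierstrass semigroups and special divisors on maximal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analogue, for all maximal curves, of Max Noether's bound for plane curves. On an $\fqq$-maximal curve of genus $g\ge1$, every linear series of degree $d$ has dimension at most $d(d+3q)/(4g)$. The precise form of the bound is attained by the Hermitian curve. Hence the Weierstrass semigroup at any point has at most $n^2/(4g)+O(q)$ elements up to $n\le 2g$. When $g/q\to\infty$, we give a necessary and sufficient condition for this number to be $n^2/(4g)+o(g)$ at every point. The condition holds if $g/q^{3/2}\to\infty$, and if $q$ is prime and $g/(q(\log\log q)^2)\to\infty$. It also holds for the separable subcovers of the Hermitian curve, of the Giulietti--Korchm\'aros curve and its generalizations, and of the Skabelund curves.
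\end{abstract}

\noindent{\em Math.~Subj.~Class.:} Primary: 11G20. Secondary: 14H51, 14H55.

\section{Introduction}

Let $\cX$ be a nonsingular, projective, geometrically irreducible curve of genus $g\ge1$ over $\fqq$. Points and divisors are taken over an algebraic closure $\K$, and $\ell(A)$ is the dimension of the Riemann--Roch space $L(A)$. The \textit{Weierstrass semigroup} $H(P)=\{0=m_0<m_1<\cdots\}$ of a point $P$ consists of the pole orders at $P$ of the functions regular elsewhere. Thus $|H(P)\cap[0,n]|=\ell(nP)$. The curve is \textit{maximal} if it has $q^2+1+2gq$ rational points, the largest number allowed by the Hasse--Weil bound.

Weierstrass semigroups on maximal curves have mostly been studied one curve at a time. They are known at all points of the Hermitian curve \cite{GV}. Beelen and Montanucci \cite{BM} found them at all points of the Giulietti--Korchm\'aros (GK) curve \cite{GK}. Later work treated one of the Skabelund curves \cite{BLM}, a curve of the third largest genus \cite{BMV} and some Fermat curves \cite{BMB}. In the last two cases many different semigroups occur on a single curve. This leads to the question of what the semigroups on an arbitrary maximal curve have in common.

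The general theory rests on one linear series of degree $q+1$, the Frobenius linear series \cite{FGT,KT}. With its help, Ma and Wang \cite{MW2} recently showed that for $q\ge125$ every maximal curve of genus greater than $(q^{5/3}-2q+q^{2/3})/2$ is a quotient of the Hermitian curve. For an arbitrary special linear series of degree $d$, Clifford's theorem bounds the dimension by $d/2$. If the series is birational, Castelnuovo's theorem bounds it by roughly $d^2/(2g)$. Nonsingular plane curves obey the stronger bound of Max Noether, with leading term $d^2/(4g)$; see \cite{Ha}. Our first result is that maximal curves do so too.

\begin{theorem}\label{main}
Let $\cX$ be an $\fqq$-maximal curve of genus $g\ge1$, and let $A$ be a divisor of degree $d\ge0$. If $d\le 2g+q-1$, then
\begin{equation}\label{eq:main}
\ell(A)\le\bigl(1+(q-1)\tau\bigr)\Bigl(1+\frac{g\tau}{q}\Bigr),\qquad\text{where }\ \tau=\frac{d}{2g+q-1}.
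\end{equation}
For every $d\ge0$,
\begin{equation}\label{eq:simple}
\ell(A)\le 1+\frac{d(d+3q)}{4g}.
\end{equation}
\end{theorem}

The divisor need not be rational, and its linear series need not be birational or classical. On the Hermitian curve $g=q(q-1)/2$, and the plane curves of degree $k\le q-1$ cut out divisors with $\tau=k/(q-1)$. Both sides of \eqref{eq:main} then equal $(k+1)(k+2)/2$.

Let $\gamma_i$ be the least degree of a divisor $A$ with $\ell(A)>i$. These numbers form the \textit{gonality sequence} of $\cX$. If $n_1<\dots<n_g$ are the gaps of $H(P)$, its \textit{weight} is $\sum_i(n_i-i)$.

\begin{corollary}\label{cor}
At every point $P$ of an $\fqq$-maximal curve of genus $g\ge1$,
$$m_i\ge\gamma_i\ge 2\sqrt{gi}-\tfrac32q\qquad(i\ge0),$$
and the weight of $H(P)$ is at most $g^2/6+(3q+1)g/2$.
\end{corollary}

Our second result says when these bounds are asymptotically attained. Fix a rational point $P_0$, put $D=(q+1)P_0$, and define
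$$\mu(\cX)=\frac{g^2}{q^3}\,\max_{k\ge1}\frac{\ell(kD)}{k^3}.$$

\begin{theorem}\label{main2}
Let $\cX$ run through a sequence of $\fqq$-maximal curves, with $q$ varying and $g/q\to\infty$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\mu(\cX)\to\infty$;
\item[\rm(b)] $|H(P)\cap[0,n]|=\dfrac{n^2}{4g}+o(g)$, uniformly for all points $P$ of $\cX$ and all $0\le n\le2g$.
\end{enumerate}
They hold in each of the following cases:
\begin{itemize}
\item $g/q^{3/2}\to\infty$;
\item $q$ is prime and $g/(q(\log\log q)^2)\to\infty$;
\item each $\cX$ is separably covered over $\fqq$ by one of the curves in Section \ref{sec:families}: a Hermitian, GK, Garcia--G\"uneri--Stichtenoth, Beelen--Montanucci, Ma--Wang or Skabelund curve.
\end{itemize}
When they hold, both $m_i$ and $\gamma_i$ equal $2\sqrt{gi}+o(g)$ for $0\le i\le g$, and every $H(P)$ has weight $(1/6+o(1))g^2$.
\end{theorem}

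Theorem \ref{main2} describes how the gaps are distributed. It does not list them individually. We also leave open whether (a) follows from $g/q\to\infty$ alone.

Section 2 collects the facts we need on maximal curves, orders and sumsets. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3. Section 4 contains the proof of Theorem \ref{main2} and ends with some remarks.

\section{Maximal curves and their orders}

From now on $\cX$ is $\fqq$-maximal of genus $g\ge1$ and characteristic $p$. We denote by $\Phi:\cX\to\cX$ the Frobenius morphism of degree $q^2$, and by
$$N=(q+1)^2+q(2g-2)$$
the number of rational points. We use Ihara's bound $g\le q(q-1)/2$ from \cite{Ih}, and the fundamental equivalence \cite[Corollary 1.2]{FGT}
\begin{equation}\label{eq:fund}
qP+\Phi(P)\sim D\qquad\text{for every point $P$ of $\cX$.}
\end{equation}
A property holds for \textit{general} $P$ if it holds for all but finitely many points. For $k\ge0$ put
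$$\ell_k=\ell(kD),\qquad a_k=\ell(kD)-\ell((k-1)D).$$

\begin{lemma}\label{lem:basic}
The sequence $a_k$ is nondecreasing. Moreover $\ell_k-k\le\ell(kqP)\le\ell_k$ for every point $P$.
\end{lemma}
\begin{proof}
The number $a_k$ counts the elements of $H(P_0)$ in the interval $((k-1)(q+1),k(q+1)]$. Since $q+1\in H(P_0)$, the first claim follows. The second follows from $kqP\sim kD-k\Phi(P)$.
\end{proof}

We recall the orders of a linear series from \cite[Section 1]{SV}. Let $A$ be a divisor with $h=\ell(A)>0$, and put $\cL=\cO(A)$ and $V=H^0(\cX,\cL)$. On a small open set, choose a trivialization of $\cL$ and a function $t$ such that $t-t(P)$ is a local parameter at each point $P$. The Hasse derivatives $D_t^{(i)}$ define linear forms
$$\delta_i:V\otimes\cO\to\cO,\qquad \sum_j f_j\otimes c_j\mapsto\sum_j c_jD_t^{(i)}f_j .$$
At a point $P$, the form $\delta_i$ gives the coefficient of $(t-t(P))^i$ in a section. Under a change of $t$ or of the trivialization, $\delta_i$ transforms like a section of $\cL\otimes\Omega^{i}$, up to a combination of $\delta_0,\dots,\delta_{i-1}$. Here $\Omega$ is the canonical bundle.

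The \textit{orders} $0=\eps_0<\dots<\eps_{h-1}$ of $A$ are the integers $i$ for which $\delta_i$ is not in the $\K(\cX)$-span of $\delta_0,\dots,\delta_{i-1}$. For general $P$ they are the vanishing orders at $P$ of the nonzero elements of $V$. If $\eps<p$ is an order, then so are $0,1,\dots,\eps$; see \cite[Corollary 1.9]{SV}.

Finally we need a fact about the $m$-fold sumset $mB=B+\dots+B$ of a set of integers.

\begin{lemma}\label{lem:lev}
Let $B\subseteq[0,e]$ be a set of $\beta$ integers containing $0$, $1$ and $e$. Then $|mB|\ge(m-3e/\beta)e$ for all $m\ge1$.
\end{lemma}
\begin{proof}
If $\beta=2$, then $e=1$ and the claim is clear. Let $\beta\ge3$. For a set $B\subseteq[0,e]$ containing $0$ and $e$ and having greatest common divisor $1$, Lev's theorem \cite{Lev} states that
$$|iB|\ge|(i-1)B|+\min\{e,\ i(\beta-2)+1\}\qquad(i\ge2).$$
If $i\ge3e/\beta$, then $i\ge2$ and the minimum equals $e$. Now sum over these $i\le m$.
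\end{proof}

\section{The dimension $\ell(A)$ for an arbitrary divisor $A$}

In this section we prove Theorem \ref{main}. We use the two determinants introduced by St\"ohr and Voloch \cite{SV}, but we form them on a quotient bundle of $V\otimes\cO$. The equivalence \eqref{eq:fund} gives the degree of this bundle exactly. Bounding the degree of a bundle by filtering it by vanishing orders is also a standard tool for Frobenius direct images; see \cite{Sun}.

The two determinants give two upper bounds for $\ell(A)$ in terms of one distinguished order $e$. One bound increases with $e$ and the other decreases. This lets us eliminate $e$ without knowing the orders.

In the next two subsections $A$ is a divisor of degree $d$ such that
\begin{equation}\label{eq:hyp}
h=\ell(A)>0\quad\text{and}\quad A-D\ \text{is special}.
\end{equation}
In particular $0\le d\le 2g+q-1$. We write $a=\ell(A)-\ell(A-D)$.

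\subsection{The Frobenius index}

\begin{lemma}\label{lem:bundle}
The bundle $V\otimes\cO$ has a quotient bundle $\cE$ of rank $a$ and degree $q(q+1)(h-a)$, whose fibre at any point $P$ is $V/H^0(\cL(-qP-\Phi(P)))$.
\end{lemma}
\begin{proof}
On $\cX\times\cX$, with projections $\pi_1$ and $\pi_2$, let $\Delta$ be the diagonal and let $\Gamma=\{(P,\Phi(P))\}$. By \eqref{eq:fund} and the seesaw theorem,
$$\cO(q\Delta+\Gamma)\cong\pi_1^*\cM\otimes\pi_2^*\cO(D)$$
for some line bundle $\cM$. Restriction to a fibre of $\pi_2$ gives $\deg\cM=q+q^2$. Multiplication by the section defining $q\Delta+\Gamma$ gives a map
$$H^0(\cL(-D))\otimes\cM^{-1}\longrightarrow V\otimes\cO .$$
On the fibre at any point $P$ this map is injective, with image $H^0(\cL(-qP-\Phi(P)))$. Its cokernel is the required bundle.
\end{proof}

We have $A-qP\sim A-D+\Phi(P)$. Since $A-D$ is special, adding a general point to it does not change the dimension of its Riemann--Roch space. Hence $\ell(A-qP)=h-a$ for general $P$. So the orders smaller than $q$ are exactly $\eps_0,\dots,\eps_{a-1}$.

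By the description of the fibres, the forms $\delta_i$ with $i<q$ factor through $\cE$. So does the nonzero map
$$\varphi:V\otimes\cO\to\Phi^*\cL,\qquad f\otimes c\mapsto c\,\Phi^*f,$$
which at $P$ evaluates a section at $\Phi(P)$. The forms $\delta_{\eps_0},\dots,\delta_{\eps_{a-1}}$ are a basis of the dual of the generic fibre of $\cE$. There is therefore a unique $b\le a-1$ such that
\begin{equation}\label{eq:phi}
\varphi=c_0\delta_{\eps_0}+\dots+c_b\delta_{\eps_b}\qquad\text{with } c_b\ne0 .
\end{equation}
We call $e=e(A)=\eps_b$ the \textit{Frobenius index} of $A$, and we put $B(A)=\{\eps_0,\dots,\eps_b\}$. In the language of \cite{SV}, $e$ is the order missing from the Frobenius order sequence. Note that $e\le q-1$. By \eqref{eq:phi}, for general $P$,
\begin{equation}\label{eq:index}
e(A)=\max\{v_P(f)\mid f\in V,\ f(\Phi(P))\ne0\}.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $Q$ be a rational point, and let $j_0<\dots<j_{h-1}$ be the vanishing orders of $V$ at $Q$. Then
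$$\sum_{i=0}^{a-1}(j_i-\eps_i)\ge a-1-b .$$
\end{lemma}
\begin{proof}
For general $P$ we have $\ell(A-\eps_iP)=h-i$. By semicontinuity $\ell(A-\eps_iQ)\ge h-i$, so $j_i\ge\eps_i$.

If $i>b$, then \eqref{eq:index} gives $\ell(A-\eps_iP-\Phi(P))=h-i$ for general $P$. Since $\Phi(Q)=Q$, semicontinuity now gives $\ell(A-(\eps_i+1)Q)\ge h-i$. Hence $j_i\ge\eps_i+1$.
\end{proof}

\subsection{Two determinants}

\begin{proposition}\label{prop:key}
Assume \eqref{eq:hyp}, and put $B=B(A)$, $e=e(A)$ and $\tau=d/(2g+q-1)$. Then
$$q(q+1)(h-|B|)+(N+2g-2)\max\{0,\ e-(q-1)\tau\}\le\sum_{\eps\in B}\bigl(d+(2g-2)\eps\bigr).$$
\end{proposition}
\begin{proof}
Put $\sigma=\eps_0+\dots+\eps_{a-1}$ and consider
$$R=\bigwedge_{0\le i<a}\delta_{\eps_i},\qquad S=\varphi\wedge\bigwedge_{0\le i<a,\ i\ne b}\delta_{\eps_i}=\pm c_bR .$$
Both are nonzero, and locally both are determinants of regular linear forms on $\cE$. Every $\delta_i$ lies in the span of the $\delta_\eps$ with $\eps\le i$ an order. The transformation rule for the $\delta_i$ therefore shows that $R$ is a global section of $(\det\cE)^{-1}\otimes\cL^a\otimes\Omega^\sigma$. It also shows that $c_b$ is a rational section of $\Phi^*\cL\otimes\cL^{-1}\otimes\Omega^{-e}$. By Lemma \ref{lem:bundle}, the zero divisors of $R$ and $S$ have degrees
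\begin{align*}
\deg R&=ad+(2g-2)\sigma-q(q+1)(h-a),\\
\deg S&=\deg R+(q^2-1)d-(2g-2)e .
\end{align*}

Let $Q$ be a rational point. The fibre of $\cE$ at $Q$ is $V/H^0(\cL(-(q+1)Q))$, and it has dimension $a$. Hence sections $f_0,\dots,f_{a-1}\in V$ with $v_Q(f_i)=j_i$ give a basis of $\cE$ near $Q$. We have
$$v_Q(\delta_\eps f_i)\ge j_i-\eps,\qquad v_Q(\varphi f_i)=q^2j_i\ge j_i .$$
Expanding the determinants and applying Lemma \ref{lem:shift}, we obtain
$$v_Q(R)\ge a-1-b,\qquad v_Q(S)\ge a-1-b+e .$$
Put $T=\deg R-N(a-1-b)$. Summing over the $N$ rational points gives $T\ge0$ and
$$T\ge(N+2g-2)e-(q^2-1)d=(N+2g-2)\bigl(e-(q-1)\tau\bigr).$$
Here we used $N+2g-2=(q+1)(2g+q-1)$.

It remains to bound $T$ from above. For $b<i<a$ we have $\eps_i\le q-1$, and so
$$d+(2g-2)\eps_i-N\le(2g+q-1)+(2g-2)(q-1)-N=-q(q+1).$$
Therefore
$$T\le\sum_{i\le b}\bigl(d+(2g-2)\eps_i\bigr)-q(q+1)(a-1-b)-q(q+1)(h-a).$$
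Since $|B|=b+1$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Write $G(\tau)$ for the right-hand side of \eqref{eq:main}. We may assume $\ell(A)>0$.

Suppose first that $A-D$ is special. Put $e_0=(q-1)\tau$ and
$$F(x)=(x+1)\bigl(d+(g-1)x+q(q+1)\bigr).$$
Then $F(e)=\sum_{\eps=0}^e\bigl(d+(2g-2)\eps+q(q+1)\bigr)$. As $B(A)\subseteq[0,e]$, Proposition \ref{prop:key} gives
\begin{equation}\label{eq:F}
q(q+1)\ell(A)\le F(e)-(N+2g-2)\max\{0,\ e-e_0\}.
\end{equation}
For $0\le x\le q-1$ we have
$$0\le F'(x)=d+q(q+1)+(g-1)(2x+1)\le N+g-1 .$$
Hence the right-hand side of \eqref{eq:F} is at most $F(e_0)$, both when $e\le e_0$ and when $e>e_0$. Finally $d+(g-1)e_0=(q+1)g\tau$, so that $F(e_0)=q(q+1)G(\tau)$.

Suppose next that $A-D$ is nonspecial. Then so is $A$, and
$$\ell(A)=d+1-g=G(1)-(2g+q-1)(1-\tau).$$
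The function $G$ is convex and $G'(1)=2g+q-1-g/q$. So $\ell(A)\le G(\tau)$ for $\tau\le1$. This proves \eqref{eq:main}.

For $d\le2g+q-1$, the inequalities $\tau\le d/(2g)$ and $g\le q(q-1)/2$ give
$$G(\tau)-1\le\Bigl(q-1+\frac gq\Bigr)\tau+g\tau^2\le\frac{3qd}{4g}+\frac{d^2}{4g}.$$
For larger $d$ we have $\ell(A)-1=d-g\le d^2/(4g)$. This proves \eqref{eq:simple}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\ell(m_iP)=i+1$, we have $m_i\ge\gamma_i$. By \eqref{eq:simple}, $4gi\le(\gamma_i+3q/2)^2$. The gaps and the numbers $m_1,\dots,m_g$ partition $\{1,\dots,2g\}$. Hence the weight equals
\begin{equation}\label{eq:weight}
\frac{3g^2+g}{2}-\sum_{i=1}^g m_i .
\end{equation}
The bound on the weight follows from $\sum_{i=1}^g2\sqrt{gi}\ge4g^2/3$.
\end{proof}

\section{The Weierstrass semigroup $H(P)$ for $g/q\to\infty$}

We now prove Theorem \ref{main2}. The upper bound in (b) is contained in Theorem \ref{main}. For the lower bound we apply Proposition \ref{prop:key} to the multiples of $D$. It shows that many sections force a large Frobenius index. Conversely, multiplying sections shows that a large Frobenius index forces many sections in higher degree. Alternating these two steps gives the lower bound.

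Throughout this section $g\ge q$, and we write
$$\kappa=\frac{2g}{q},\qquad\rho=\frac{q}{\kappa}=\frac{q^2}{2g}\ge1,\qquad\text{so that}\qquad\mu(\cX)=\frac{\kappa}{4\rho}\max_{k\ge1}\frac{\ell_k}{k^3}.$$
By Ihara's bound, $\kappa\to\infty$ implies $q\to\infty$. In that case both $q$ and $\kappa$ are $o(g)$.

\subsection{The Frobenius indices of the divisors $kD$}

Let $k^*$ be the least integer for which $k^*D$ is nonspecial. Then $g/(q+1)\le k^*\le\kappa+1$. For $1\le k\le k^*$ the divisor $kD$ satisfies \eqref{eq:hyp}, and we put
$$e_k=e(kD),\qquad B_k=B(kD),\qquad\beta_k=|B_k|\le a_k .$$
We also put $\beta_0=a_0=1$. Then $\ell_k\ge\beta_0+\dots+\beta_k$.

\begin{lemma}\label{lem:ek}
Let $1\le k\le k^*$ and $0\le j\le k^*$. Then:
\begin{enumerate}
\item $k\le e_k\le4\rho k$;
\item $\beta_ke_k\ge\rho\,\ell_{k-1}/2$;
\item $e_k(e_k+1)\ge2\rho\,\ell_{k-1}/(1+2/\kappa)$;
\item $\beta_j\ge\dfrac{e_k}{k}\Bigl(j-\dfrac{5ke_k}{\beta_k}\Bigr)$.
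\end{enumerate}
\end{lemma}
\begin{proof}
Multiplying sections and using \eqref{eq:index}, we find that
\begin{equation}\label{eq:super}
e_{k+k'}\ge e_k+e_{k'}\quad\text{and}\quad B_k+B_{k'}\subseteq B_{k+k'}\qquad\text{if }k+k'\le k^* .
\end{equation}
Let $Q\ne P_0$ be a rational point. A function with divisor $(q+1)(Q-P_0)$ is not a $p$-th power. So $1$ is an order of $D$, and $\ell_1\ge2$. If $e_1$ were $0$, Proposition \ref{prop:key} would give $q(q+1)(\ell_1-1)\le q+1$, which is false. Hence $e_1\ge1$. By \eqref{eq:super}, $e_k\ge k$ and $0,1\in B_k$.

Again by \eqref{eq:super}, $\lfloor k^*/k\rfloor e_k\le q-1$. Thus
$$e_k\le\frac{2k(q-1)}{k^*}\le\frac{2k(q^2-1)}{g}\le4\rho k .$$
This proves the first item.

Since $\ell_k-\beta_k\ge\ell_{k-1}$ and $k\le e_k$, Proposition \ref{prop:key} gives
$$q(q+1)\ell_{k-1}\le\sum_{\eps\in B_k}\bigl((q+1)e_k+(2g-2)\eps\bigr).$$
The right-hand side is at most $(2g+q-1)\beta_ke_k\le3g\beta_ke_k$. Summing over all of $[0,e_k]$ instead, we see that it is also at most $(g+q)e_k(e_k+1)$. These two estimates give the second and third items.

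For the last item put $m=\lfloor j/k\rfloor$, and note that $\beta_k\le e_k+1\le2e_k$. If $m=0$, the claimed lower bound is negative. Otherwise $mB_k\subseteq B_j$ by \eqref{eq:super}, and Lemma \ref{lem:lev} gives
\[
\beta_j\ge\Bigl(\frac jk-1-\frac{3e_k}{\beta_k}\Bigr)e_k\ge\Bigl(\frac jk-\frac{5e_k}{\beta_k}\Bigr)e_k .\qedhere
\]
\end{proof}

\subsection{Conditions (a) and (b) are equivalent}

\begin{proposition}\label{prop:lower}
Suppose that $\kappa\to\infty$ and $\mu(\cX)\to\infty$. Then $\ell_k\ge(kq)^2/(4g)-o(g)$, uniformly for $0\le k\le\kappa$.
\end{proposition}
\begin{proof}
For a constant $0<\lambda\le1$, consider the statement
$$\mathrm{P}(\lambda):\qquad\beta_j\ge\lambda\rho j-o(q)\quad\text{uniformly for }0\le j\le k^* .$$
Recall that $\rho\kappa=q$ and $k^*\le\kappa+1$. By the first and last items of Lemma \ref{lem:ek}, $\mathrm P(\lambda)$ holds as soon as we can choose an index $i\le k^*$, depending on $\cX$, such that
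\begin{equation}\label{eq:seed}
e_i\ge(\lambda-o(1))\rho i\qquad\text{and}\qquad ie_i/\beta_i=o(\kappa).
\end{equation}

\noindent{\bf Step 1. $\mathrm P(1/108)$ holds.}
Choose $k$ maximizing $\ell_k/k^3$. Since $\ell_k\le2kq$, we have $\mu(\cX)\le\kappa^2/(2k^2)$. So $k=o(\kappa)$, and eventually $2k\le k^*$. By Lemma \ref{lem:basic} and the choice of $k$,
$$k\beta_{2k}\le ka_{2k}\le\ell_{3k}\le27\ell_k .$$
The second item of Lemma \ref{lem:ek} gives $\beta_{2k}e_{2k}\ge\rho\ell_k/2$. Hence $e_{2k}\ge\rho k/54$. Combined with $e_{2k}\le8\rho k$, the same inequality gives $\beta_{2k}\ge\ell_k/(16k)$. Therefore
$$\frac{2ke_{2k}}{\beta_{2k}}\le\frac{256\rho k^3}{\ell_k}=\frac{64\kappa}{\mu(\cX)}=o(\kappa).$$
So \eqref{eq:seed} holds with $i=2k$ and $\lambda=1/108$.

\smallskip
\noindent{\bf Step 2. $\mathrm P(\lambda)$ implies $\mathrm P(\sqrt\lambda)$.}
Write the error term in $\mathrm P(\lambda)$ as $\theta q$, where $\theta\to0$. Choose $i$ such that $i\to\infty$, $i/\kappa\to0$ and $\theta\kappa/i\to0$. Then $\theta q=o(\rho i)$, and so
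$$\beta_i\ge(\lambda-o(1))\rho i,\qquad\ell_{i-1}\ge\sum_{j<i}\beta_j\ge(\lambda-o(1))\frac{\rho i^2}{2}.$$
The third item of Lemma \ref{lem:ek} gives $e_i(e_i+1)\ge(\lambda-o(1))(\rho i)^2$. Since $\rho i\to\infty$, it follows that $e_i\ge(\sqrt\lambda-o(1))\rho i$. Moreover $e_i\le4\rho i$ gives $ie_i/\beta_i=O(i)=o(\kappa)$. So \eqref{eq:seed} holds with $\sqrt\lambda$ in place of $\lambda$.

\smallskip
\noindent{\bf Step 3. Conclusion.}
By Steps 1 and 2, $\mathrm P(\lambda)$ holds for constants $\lambda$ arbitrarily close to $1$. Since $\rho k^*\le2q$, this implies $\mathrm P(1)$. Summing over $j\le k$, we obtain
$$\ell_k\ge\frac{\rho k^2}{2}-o(q\kappa)=\frac{(kq)^2}{4g}-o(g)\qquad(0\le k\le k^*).$$
For $k^*\le k\le\kappa$, the Riemann--Roch theorem gives
$$\frac{(kq)^2}{4g}-\ell_k=\frac{(2g-kq)^2}{4g}-k-1 .$$
This expression decreases with $k$ in that range. So the estimate at $k^*$ implies the remaining ones.
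\end{proof}

Assume (a). Let $P$ be any point, let $0\le n\le2g$ and put $k=\lfloor n/q\rfloor$. Lemma \ref{lem:basic} and Proposition \ref{prop:lower} give
$$\ell(nP)\ge\ell_k-k\ge\frac{n^2}{4g}-q-\kappa-o(g).$$
By \eqref{eq:simple}, $\ell(nP)\le n^2/(4g)+3q/2+1$. This proves (b).

For the converse, apply Lemma \ref{lem:basic} with $k=\lceil n/q\rceil\le2n/q$. At every point $P$ this gives
\begin{equation}\label{eq:cubic}
\ell(nP)\le8\mu(\cX)\,\frac{n^3}{g^2}\qquad(n\ge q).
\end{equation}
Assume (b), fix $0<x<1$ and take $n=\lfloor xg\rfloor$. Then \eqref{eq:cubic} shows that $\liminf\mu(\cX)\ge1/(32x)$. As $x$ is arbitrary, (a) follows.

\subsection{Prime fields and subcovers}

\begin{lemma}\label{lem:prime}
If $q$ is prime and $\kappa/(\log\log q)^2\to\infty$, then $\mu(\cX)\to\infty$.
\end{lemma}
\begin{proof}
Let $1\le k\le k^*$. Since $e_k<p$, we have $B_k=\{0,1,\dots,e_k\}$, and so $e_k<\beta_k\le a_k$. The second item of Lemma \ref{lem:ek} gives $a_k^2\ge(\rho/2)a_{k-1}$. By induction $a_k\ge(\rho/2)^{1-2^{-k}}$.

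Take $k=\lceil\log_2\log_2q\rceil$, which is eventually at most $k^*$. Since $\rho\le q$, we get $a_k\ge\rho/4$. Hence $\ell_{2k}\ge k\rho/4$, and $\mu(\cX)\ge\kappa/(128k^2)$.
\end{proof}

A curve covered over $\fqq$ by a maximal curve is maximal \cite{La}. The next lemma shows that condition (a) is inherited as well. The cover need not be Galois.

\begin{lemma}\label{lem:cover}
Let $\pi:\cX\to\cY$ run through a sequence of separable covers of $\fqq$-maximal curves, defined over $\fqq$. If $g(\cY)/q\to\infty$ and $\mu(\cX)\to\infty$, then $\mu(\cY)\to\infty$.
\end{lemma}
\begin{proof}
We mark the objects attached to $\cY$ with a prime, and we put $\nu=\deg\pi$. We first show that
\begin{equation}\label{eq:trace}
a'_k\ge a_{j}-1\qquad\text{for }k\ge1\text{ and }j=(k-1)\nu+1 .
\end{equation}
The pullback of a rational point of $\cY$ is a $\Phi$-invariant divisor of degree $\nu$. Summing \eqref{eq:fund} over this divisor gives $\pi^*D'\sim\nu D$.

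Choose a non-rational point $Q$ of $\cY$ with $\nu$ distinct preimages $P_1,\dots,P_\nu$. None of the points $\Phi(P_i)$ lies over $Q$. Let $w$ be a section of $\cO((\nu-1)D)$ with divisor $\sum_{i\ge2}(qP_i+\Phi(P_i))$. Let $f$ be a section of $\cO(jD)$ vanishing to order $\eps<q$ at $P_1$. Then $fw$ is a section of $\pi^*\cO(kD')$. It has order $\eps$ at $P_1$, and order at least $q$ at the other $P_i$. Its trace is therefore a section of $\cO(kD')$ of order exactly $\eps$ at $Q$. Consequently
$$a_j-1\le\ell(jD)-\ell(jD-qP_1)\le\ell(kD')-\ell(kD'-qQ)\le a'_k ,$$
where the outer inequalities come from \eqref{eq:fund}. This proves \eqref{eq:trace}.

Since $N\le\nu N'$, eventually $\nu\ge\kappa/(2\kappa')$. Fix $0<x<1$, and put $i=\lfloor x\kappa\rfloor$ and $k=\lceil2x\kappa'\rceil+1$. Then $(k-1)\nu\ge i$. Proposition \ref{prop:lower} gives $(i+1)a_i\ge\ell_i\ge(x^2-o(1))g$. By \eqref{eq:trace} and Lemma \ref{lem:basic}, it follows that $a'_k\ge(x/2-o(1))q$. Using $\ell'_{2k}\ge ka'_k$, we obtain
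$$\mu(\cY)\ge\frac{\kappa'^2}{4q}\cdot\frac{ka'_k}{8k^3}\ge\frac{1}{256x}-o(1).$$
As $x$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The known families}\label{sec:families}

We now check (a) for the covering curves in Theorem \ref{main2}. Below, $s$ is a prime power, and in each family $g/q\to\infty$ forces $s\to\infty$. Note that always $\mu(\cX)\ge\ell_1g^2/q^3$. This already settles the Hermitian curve $y^{q+1}=x^q+x$.

\smallskip
\noindent{\bf The GK and Garcia--G\"uneri--Stichtenoth (GGS) curves} \cite{GK,GGS}.
Here $q=s^n$ with $n\ge3$ odd, and the equations are
$$y^{s+1}=x^s+x,\qquad z^{(q+1)/(s+1)}=y^{s^2}-y .$$
The GK curve is the case $n=3$. We have $g\sim s^2q/2$, uniformly in $n$, and $z$ has pole divisor $s^3P_\infty$. The powers of $z$ give $\ell_1>s^{n-3}$. Hence $\mu(\cX)\ge(1/4-o(1))s$.

\smallskip
\noindent{\bf The Beelen--Montanucci (BM) and Ma--Wang (MW) curves} \cite{BM2,MW1}.
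Here $q=s^n$ with $n\ge3$, where $n$ is odd for the former curves and even for the latter. By \cite{MW1}, we have $g\sim s^2q/2$, and for a suitable constant $c$ the curve is given by
$$z^{q+1}=c\,(u^s-u)\,W^r,\qquad W=\frac{u^{s^2}-u}{u^s-u},\qquad r=\frac{s^{n-1}-1}{s-1}.$$
Following \cite{MW1}, put $v=z^{s^2-s}/W$. Normalize valuations so that they restrict to $q+1$ times those of $\K(u)$. The pair $(z,v)$ then has valuations
\begin{itemize}
\item $(1,\ s^2-s)$ above the zeros of $u^s-u$;
\item $(r,\ -s-1)$ above the zeros of $W$;
\item $(-q,\ s^2-s)$ at the unique pole $P_\infty$ of $u$.
\end{itemize}
So $zv^i\in L(qP_\infty)$ for $0\le i\le r/(s+1)$. Again $\ell_1>s^{n-3}$, and $\mu(\cX)\ge(1/4-o(1))s$.

\smallskip
\noindent{\bf The Skabelund curves} \cite{Sk}.
Here $s=ps_0^2$ with $p\in\{2,3\}$, and $q=s^p$. Let $\cY$ be the Suzuki curve over $\mathbb F_s$ if $p=2$, and the Ree curve if $p=3$. The curve $\cX$ is the cyclic cover $z^m=x^s-x$ of $\cY$ of degree $m=s-ps_0+1$, which divides $q+1$. We have $g\sim sq/2$ and $g(\cY)\asymp q/\sqrt s$. The pole $Q_\infty$ of $x$ is totally ramified, and $z$ has pole divisor $qP_\infty$.

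Put $m'=(q+1)/m$ and $k=\lceil2g(\cY)/m'\rceil$. Then $k\asymp\sqrt s$, so eventually $k<m$. The spaces $z^iL(km'Q_\infty)$ with $0\le i<k$ are then independent. They lie in $L(2k(q+1)P_\infty)$, and each has dimension at least $km'/2$. Hence $\ell_{2k}\ge k^2m'/2$, and
$$\mu(\cX)\ge\frac{m'g^2}{16kq^3}\asymp\sqrt s .$$

\begin{proof}[Proof of Theorem \ref{main2}]
The equivalence of (a) and (b) was shown above. The first case follows from $\mu(\cX)\ge g^2/q^3$, and the second from Lemma \ref{lem:prime}. The third follows from the estimates of this subsection and Lemma \ref{lem:cover}.

Finally assume (b), and let $i\le g$. Then $m_i\le2g$, so $i+1=m_i^2/(4g)+o(g)$. This gives $m_i=2\sqrt{gi}+o(g)$. The statement on $\gamma_i$ follows from Corollary \ref{cor}, and the one on the weight from \eqref{eq:weight}.
\end{proof}

We end with two remarks. The first concerns codes. Consider an algebraic geometry code of length $n$ obtained by evaluating $L(G)$, with $\deg G<n$. By \cite{YKS}, its $i$-th generalized Hamming weight is at least $n-\deg G+\gamma_{i-1}$. On every maximal curve, and for every choice of $G$, Corollary \ref{cor} turns this into the explicit lower bound
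$$n-\deg G+2\sqrt{g(i-1)}-\tfrac32q .$$

The second concerns the question left open in the introduction. If (b) fails, then $\mu(\cX)$ is bounded along a subsequence. By \eqref{eq:cubic}, all Weierstrass semigroups on those curves have only $O(n^3/g^2)$ elements up to $n$, for $n\ge q$. We know of no such sequence of maximal curves with $g/q\to\infty$. The table shows how far the known families are from this behaviour; constant factors are omitted in the last two columns.

\begin{center}
\begin{tabular}{l|l|l|l}
curve & $q$ & $g/q$ & lower bound for $\mu(\cX)$\\
\hline
Hermitian & $s$ & $s$ & $s$\\
GK, GGS, BM, MW & $s^n$ & $s^2$ & $s$\\
Skabelund & $s^2$ or $s^3$ & $s$ & $\sqrt s$
\end{tabular}
\end{center}

\end{document}
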